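\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\GL}{GL}
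\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\title{Heegner points modulo 2 and dihedral representations in Mordell--Weil groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rohrlich asked whether every irreducible Artin representation occurs in the Mordell--Weil group of some elliptic curve. We show that it does for every odd two-dimensional representation over $\Q$ whose image is a dihedral $2$-group, with no restriction on the order or the ramification. More precisely, given any finitely ramified pro-$2$ ring class extension of an imaginary quadratic field, we construct infinitely many elliptic curves over $\Q$ whose Mordell--Weil groups contain each of its characters exactly once. Congruences modulo $2$ reduce the problem to at most two Heegner points, which we control by $2$-descent and the recently announced $2$-part of the Birch and Swinnerton-Dyer formula over $\Q$.
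\end{abstract}

\maketitle

\section{Introduction}

\subsection{Rohrlich's question}
Let $A$ be an elliptic curve over $\Q$. The group $G_\Q=\Gal(\overline\Q/\Q)$ acts on $A(\overline\Q)\otimes\C$, and this space is a direct sum of irreducible Artin representations, each with finite multiplicity. Rohrlich \cite{Roh} raised the inverse problem.

\begin{question}[Rohrlich]\label{q:rohrlich}
Given an irreducible Artin representation $\tau$ of $G_\Q$, is there an elliptic curve $A/\Q$ such that $\tau$ occurs in $A(\overline\Q)\otimes\C$?
\end{question}

Here the representation itself is prescribed, and not only its image as an abstract group. Rohrlich gave a positive answer when $\tau$ occurs in the permutation representation attached to a number field of degree at most $9$. Geometric constructions of this kind are limited to small degrees; see Liu--Lorenzini \cite{LL} for some further cases.

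If $\tau$ is induced from a ring class character $\chi$ of an imaginary quadratic field $K$, then Heegner points give a candidate vector, and the difficulty is to prove that it is nonzero. Cornut and Vatsal \cite{CV} prove nonvanishing for characters of sufficiently large prime power conductor, and Michel--Venkatesh \cite{MV} prove it for many characters of a large class group. In both cases the curve is fixed and $\chi$ moves, so a character given in advance may be an exception. We fix $\chi$ and move the curve.

\begin{theorem}\label{thm:rohrlich}
Let $\tau:G_\Q\to\GL_2(\C)$ be an odd irreducible representation whose image is a dihedral $2$-group. There are infinitely many elliptic curves $A/\Q$, with pairwise distinct $j$-invariants, such that $\tau$ occurs in $A(\overline\Q)\otimes\C$ with multiplicity one and $\ord_{s=1}L(A,\tau,s)=1$.
\end{theorem}

\begin{remark}
A faithful permutation representation of the dihedral group of order $2^k\ge8$ has degree at least $2^{k-1}$, so \cite{Roh} applies only for $k\le4$. Theorem \ref{thm:rohrlich} answers Question \ref{q:rohrlich} for all odd two-dimensional orthogonal representations with $2$-group image. We do not answer it for general $\tau$.
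\end{remark}

\begin{remark}\label{rem:input}
One input is at present available only as a preprint: the $2$-part of the BSD formula for elliptic curves over $\Q$ of $2^\infty$-Selmer corank at most one \cite{OA}. It is stated as Theorem \ref{thm:bsd} below and is used only in \S\ref{sec:bsd}, for at most four quadratic twists of each curve. No statement of BSD type is assumed for characters of order greater than two.
\end{remark}

\subsection{Heegner points in ring class $2$-towers}
From now on $K$ is an arbitrary imaginary quadratic field, of discriminant $D$, and $H_m$ is its ring class field of conductor $m$. We fix an odd square-free integer $c>1$ prime to $D$ and put
\[
K_n=H_{2^nc},\qquad G_n=\Gal(K_n/K),\qquad K_\infty=\bigcup_{n\ge0}K_n.
\]
Every ring class character of $2$-power order factors through $\Gal(K_\infty/K)$ for a suitable $c$ (see \S\ref{sec:end}). For an elliptic curve $E/\Q$ we write $a_\ell$ for its traces of Frobenius and $E^{(d)}$ for its twist by $\Q(\sqrt d)$.

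\begin{definition}\label{def:adapted}
An elliptic curve $E/\Q$ of conductor $N$ is \emph{adapted to $(K,c)$} if:
\begin{enumerate}
\item $N$ is prime to $2cD$, and every prime dividing $N$ splits in $K$;
\item $a_2$ is even, and $a_\ell$ is odd for each odd prime $\ell\mid cD$;
\item all geometric component groups of the N\'eron model of $E$ have odd order, and $E$ has at least one prime of multiplicative reduction.
\end{enumerate}
\end{definition}

Such curves exist for every pair $(K,c)$ (Proposition \ref{prop:exist}). Theorem \ref{thm:rohrlich} is a consequence of the following result, in which a single twist serves for the whole tower.

\begin{theorem}\label{thm:tower}
Let $E$ be adapted to $(K,c)$. There is a quadratic twist $A=E^{(d)}$ such that
\[
\dim_\C\big(A(K_\infty)\otimes\C\big)^\chi=\ord_{s=1}L(A/K,\chi,s)=1
\]
for every character $\chi$ of $\Gal(K_\infty/K)$ of $2$-power order.
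\end{theorem}

\begin{remark}
In particular, Mazur's conjecture on the anticyclotomic $\Z_2$-extension of $K$ holds for $A$ with no exceptional characters. The prime $2$ may be split, inert or ramified in $K$.
\end{remark}

\begin{remark}
Proving that a Heegner point is nontorsion by showing that it is not divisible by $2$ goes back to Heegner and Birch. Kriz--Li \cite{KL} showed that such indivisibility, in its $2$-adic form, survives quadratic twisting at split primes with $a_\ell$ odd, because the Euler factors there are units. We use this property of the Euler factors at the primes dividing $c$. The additional work here is to handle characters that are arbitrarily ramified at $2$, and to produce indivisible points when $K$ is prescribed.
\end{remark}

\subsection{A by-product: new points over dihedral fields}
Following \cite{LL}, call a point $P\in A(F)$ \emph{new} if $\Q(P)=F$. Liu and Lorenzini ask whether every number field $F$ carries a new point on some elliptic curve over $\Q$.

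\begin{corollary}\label{cor:new}
\begin{enumerate}
\item Let $L/K$ be an extension of $2$-power degree contained in a ring class field. For elliptic curves $A/\Q$ with infinitely many different $j$-invariants,
\[
\rank A(L)=\ord_{s=1}L(A/L,s)=[L:K].
\]
\item Let $F$ be a number field whose Galois closure is dihedral of degree $2^k\ge8$ over $\Q$ and cyclic over an imaginary quadratic field. Then elliptic curves over $\Q$ with infinitely many different $j$-invariants have a new point of infinite order over $F$.
\end{enumerate}
\end{corollary}

\subsection{Structure of the paper}
In \S\ref{sec:cong} we prove a criterion (Theorem \ref{thm:criterion}) which reduces all the characters of the tower to at most two points; the plan of the whole argument is in \S\ref{sec:strategy}. In \S\ref{sec:selmer} we choose the twist by a $2$-descent. In \S\ref{sec:bsd} we verify the criterion and deduce Theorem \ref{thm:tower}. In \S\ref{sec:rohrlich} we construct adapted curves and prove Theorem \ref{thm:rohrlich} and Corollary \ref{cor:new}. Examples are given in \S\ref{sec:examples}.

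\section{Congruences between twisted Heegner points}\label{sec:cong}

\subsection{The strategy of the proof}\label{sec:strategy}
A character $\chi$ of $2$-power order is trivial modulo the prime above $2$. Hence the $\chi$-component of a Heegner point is congruent to its trace, and it is nonzero if the trace is not divisible by $2$. Two things prevent a direct use of this observation.

First, the trace is divisible by $2$ if the $2$-Selmer group is too large. Twisting by suitable primes shrinks the Selmer group, but each of these primes contributes an even Tamagawa number. We show that this factor can be removed from the Heegner points in all layers of the tower at once (\S\ref{sec:twist}).

Second, the trace is divisible by $2$ whenever the conductor is highly divisible by $2$. Here we use the two-step recursion at a supersingular prime, as in the plus and minus theory of Kobayashi \cite{Kob}. It carries indivisibility from $\chi^4$ to $\chi$. The recursion ends at characters of small conductor, which we compare with the trivial character and the character of $K(\sqrt2)/K$.

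Until the end of \S\ref{sec:bsd}, $E$ is adapted to $(K,c)$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item $\Gal(\Q(E[2])/\Q)\cong S_3$, and $\Q(E[2])\cap H_m=\Q$ for $m$ prime to $N$. In particular $E(H_m)[2]=0$.
\item $E(K_v)[2]=0$ for $v\mid2$.
\item There is a parametrization $\pi:X_0(N)\to E$ with $\pi(\infty)=0$ and odd Manin constant $c_\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\ell\mid c$, Frobenius has odd trace, hence order $3$ on $E[2]$. At a multiplicative prime $q$ the minimal discriminant $\Delta$ has odd valuation, so $q$ ramifies in $\Q(\sqrt\Delta)$ but not in $H_m$. This gives (1). For (2), the reduction at $2$ is supersingular, so the points of order $2$ lie in the formal group and have parameter of valuation $1/3$. Finally, the optimal curve isogenous to $E$ has odd Manin constant because $N$ is odd \cite{AU}, and by (1) it admits an isogeny of odd degree to $E$.
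\end{proof}

\subsection{Ring class fields}
Let $\cO_m$ be the order of conductor $m$ in $K$, and put $U_n=(\cO_{2^n}\otimes\Z_2)^\times/\Z_2^\times$. Since $\cO_c^\times=\{\pm1\}$, class field theory identifies $\Gal(K_n/K_j)$ with $U_j/U_n$. The group $U_n/U_{n+1}$ has order $2$ for $n\ge1$. The group $U_0/U_1$ has order $1$, $3$ or $2$ according as $2$ is split, inert or ramified in $K$. Define
\[
\nu=\begin{cases}2,& D\text{ odd},\\ 1,& D\equiv4\pmod 8,\\ 0,& 8\mid D.\end{cases}
\]
The \emph{level} of a finite order character of $\Gal(K_\infty/K)$ is the least $n$ such that it is trivial on $U_n$.

We recall a fact from genus theory. If $e$ is a fundamental discriminant and $e'$ is the discriminant of $\Q(\sqrt{eD})$, then $K(\sqrt e)/K$ is a ring class extension of conductor $f$, where
\begin{equation}\label{eq:genus}
ee'=Df^2,
\end{equation}
and its relative discriminant has norm $f^2$. For $\nu\ge1$, let $\varepsilon$ be the character of $K(\sqrt2)/K$. By \eqref{eq:genus} it has level $\nu+1$.

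\begin{lemma}\label{lem:local}
\begin{enumerate}
\item If $\chi$ has level $n\ge\nu+2$, then $\chi^2$ has level $n-1$. If $\chi$ has level $\nu+1$, then $\chi^2$ has level at most $\nu$.
\item If $\nu\ge1$, then $U_0/U_{\nu+1}\cong I_0\times(\Z/2\Z)^2$, where $I_0$ has odd order and maps isomorphically onto $U_0/U_{\nu-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\cO_K\otimes\Z_2=\Z_2[\theta]$, with $\theta=\sqrt D/2$ if $D$ is even. For $j\ge\nu$ the unit $1+2^j\theta$ generates $U_j/U_{j+1}$, which has order $2$. The coefficient of $\theta$ in its square has valuation exactly $j+1$, so the square generates $U_{j+1}/U_{j+2}$. This proves (1).

In (2) the $2$-primary part has order $4$, and we need only see that it is not cyclic. If $\nu=2$, it surjects onto $\Z_2^\times/(\Z_2^\times)^2$ by the norm. If $\nu=1$, then $\theta$ is an element of order $2$ outside $U_1/U_2$.
\end{proof}

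\subsection{Heegner points on quadratic twists}\label{sec:twist}
Fix an ideal $\mathfrak N$ with $\cO_K/\mathfrak N\cong\Z/N\Z$. For $m$ prime to $N$, let $y_m\in E(H_m)$ be the image under $\pi$ of the isogeny $\C/\cO_m\to\C/(\mathfrak N\cap\cO_m)^{-1}$. Put $u_m=[\cO_m^\times:\{\pm1\}]$. For a prime $\ell\nmid N$ one has the norm relations \cite[\S3.1]{PR}
\begin{equation}\label{eq:norm}
u_m\Tr_{H_{m\ell}/H_m}y_{m\ell}=
\begin{cases}
a_\ell y_m-y_{m/\ell},&\ell\mid m,\\
\big(a_\ell-\sum_{\mathfrak l}\Frob_{\mathfrak l}\big)y_m,&\ell\nmid m,
\end{cases}
\end{equation}
where $\mathfrak l$ runs over the primes of $K$ of norm $\ell$.

\begin{definition}
Let $\mathcal P$ be the set of primes $\ell\nmid2cDN$ which are inert in $K$ and whose Frobenius has order $2$ on $E[2]$. Let $\mathcal D$ be the set of integers $d\equiv1\pmod4$ such that $|d|$ is a product, possibly empty, of distinct primes of $\mathcal P$.
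\end{definition}

Fix $d\in\mathcal D$ with $r$ prime factors. Let $\psi$ be the character of $K(\sqrt d)/K$, let $A=E^{(d)}$, and put
\[
V=A(K_\infty)\otimes\Z_{(2)}.
\]
This module is torsion-free by Lemma \ref{lem:basic}. A bar denotes reduction to $\overline V=V/2V$. The group $\Gamma=\Gal(H_{2^nc|d|}/K_n)$ is the product of cyclic groups $\Gamma_\ell$ of order $\ell+1$ for $\ell\mid d$, and $\psi$ is nontrivial on each factor. We identify $A(K_n)$ with the $\psi$-eigenspace of $\Gamma$ in $E(H_{2^nc|d|})$.

The next lemma is a form of the divisibility used in the inductions of Tian and of Coates--Li--Tian--Zhai \cite{CLTZ}.

\begin{lemma}\label{lem:Y}
For each $n\ge0$ there is a unique $Y_n\in A(K_n)\otimes\Z_{(2)}$ such that
\[
2^rY_n=\sum_{g\in\Gamma}\psi(g)\,g\,y_{2^nc|d|}.
\]
These points satisfy
\begin{equation}\label{eq:Ynorm}
\Tr_{K_n/K_{n-1}}Y_n=a_2Y_{n-1}-Y_{n-2}\qquad(n\ge2).
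\end{equation}
Put $t_n=\Tr_{K_n/K}Y_n$ and $z=t_0$. Then $t_n\in\Z z$ for all $n$, and $\bar t_\nu=\bar z$. If $\nu=0$, then also $\bar t_1=\bar z$.
\end{lemma}

\begin{proof}
Let $N_\ell$ be the sum of the elements of $\Gamma_\ell$, and $N_\ell^+$ the sum over its subgroup of index $2$. Then $\sum_g\psi(g)g=\prod_{\ell\mid d}(2N_\ell^+-N_\ell)$. By \eqref{eq:norm},
\[
\sum_{g\in\Gamma}\psi(g)\,g\,y_{2^nc|d|}
=\sum_{d_1d_2=|d|}\ \prod_{\ell\mid d_2}(-a_\ell)\prod_{\ell\mid d_1}(2N_\ell^+)\ y_{2^ncd_1}.
\]
Every term is divisible by $2^r$, since $a_\ell$ is even for $\ell\in\mathcal P$. As there is no $2$-torsion, the quotient is unique and lies in the $\psi$-eigenspace.

Now apply $2^{-r}\sum\psi(g)g$ to \eqref{eq:norm} with $\ell=2$. This gives \eqref{eq:Ynorm}, and also $t_1=(a_2-\sum_{\mathfrak l}\psi(\mathfrak l))z$, the sum being over the primes of norm $2$. Hence all $t_n$ lie in $\Z z$. If $2$ ramifies there is exactly one such prime, so $\bar t_1=\bar z$. If $2$ is unramified, then $t_2=a_2t_1-[K_1:K_0]z$ with $[K_1:K_0]$ odd, so $\bar t_2=\bar z$.
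\end{proof}

For a character $\chi$ of $G_n$ of $2$-power order, define
\[
Z_n(\chi)=\sum_{\sigma\in\ker\chi}\sigma Y_n\in V,\qquad
P_n(\chi)=\sum_{\sigma\in G_n}\chi^{-1}(\sigma)\,\sigma Y_n\in V\otimes\Z[\chi].
\]
Note that $V\otimes\Z[\chi]$ injects into $V\otimes\C$.

\begin{lemma}\label{lem:step}
If $\chi\ne1$ and $Z_n(\chi^2)\notin2V$, then $Z_n(\chi)\notin2V$ and $P_n(\chi)\ne0$.
\end{lemma}

\begin{proof}
Let $\chi$ have order $2h$. Choose $g$ such that $\zeta=\chi(g)$ has order $2h$, and put $s=g^h$. Then $Z_n(\chi^2)=(1+s)Z_n(\chi)$, which gives the first claim. We also have
\[
P_n(\chi)=\sum_{j=0}^{h-1}\zeta^{-j}g^j(1-s)Z_n(\chi),
\]
and these $\zeta^{-j}$ form a basis of $\Z[\chi]$. If $P_n(\chi)=0$, it follows that $s$ fixes $Z_n(\chi)$. Then $Z_n(\chi^2)=2Z_n(\chi)$, a contradiction.
\end{proof}

\subsection{Characters of level $\nu+1$}
When $\nu\ge1$ the trace $t_{\nu+1}$ is divisible by $2$, so a finer congruence is needed at this level.

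\begin{lemma}\label{lem:base}
Suppose $\nu\ge1$. Then $P_{\nu+1}(\varepsilon)=2z'$ for some $z'\in V$. For every $\chi$ of $2$-power order and level $\nu+1$:
\begin{enumerate}
\item $P_{\nu+1}(\chi)$ is divisible by $2$, and the reduction of $\frac12P_{\nu+1}(\chi)$ modulo the prime of $\Z[\chi]$ above $2$ lies in $\bar z'+\F_2\bar z$;
\item some sum of Galois conjugates of $Z_{\nu+1}(\chi)$ reduces to an element of $\bar z'+\F_2\bar z$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:local} we can write $I=\Gal(K_{\nu+1}/K_0)=I_0\times\langle s\rangle\times\langle t\rangle$, where $s$ generates $\Gal(K_{\nu+1}/K_\nu)$ and $t$ has order $2$. Since $\chi(s)=-1$, the group $J=I\cap\ker\chi$ is one of
\[
J_1=I_0\times\langle t\rangle,\qquad J_2=I_0\times\langle st\rangle.
\]
Put $W_J=\sum_{g\in J}gY_{\nu+1}$ and $S_j=\Tr_{K_j/K_0}Y_j$. By \eqref{eq:Ynorm} and $[K_\nu:K_{\nu-1}]=2$,
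\[
(1+s)W_J=S_{\nu+1}=2R,\qquad\text{where } R=\tfrac{a_2}2S_\nu-S_{\nu-1}.
\]
So $\overline W_J$ is fixed by $I$, and $\kappa_J=\sum_{\sigma\in G_0}\sigma\overline W_J$ is well defined. Again by \eqref{eq:Ynorm},
\[
W_{J_1}+W_{J_2}\equiv t\sum_{g\in I_0}g(1+s)Y_{\nu+1}\equiv t\sum_{g\in I_0}gY_{\nu-1}=S_{\nu-1}\pmod{2V}.
\]
Therefore $\kappa_{J_1}+\kappa_{J_2}=\bar t_{\nu-1}\in\F_2\bar z$.

Next, $(1-s)W_J=2(W_J-R)$. If $\sigma$ runs over representatives for $G_{\nu+1}/I=G_0$, we obtain
\[
P_{\nu+1}(\chi)=2\sum_\sigma\chi^{-1}(\sigma)\,\sigma(W_J-R).
\]
As $\Tr_{K_0/K}R\in\Z z$, the reduction of $\frac12P_{\nu+1}(\chi)$ lies in $\kappa_J+\F_2\bar z$. Taking $\chi=\varepsilon$ shows that $z'$ exists and that both $\kappa_{J_1}$ and $\kappa_{J_2}$ lie in $\bar z'+\F_2\bar z$. This proves (1). Finally, $Z_{\nu+1}(\chi)$ is the sum of the conjugates of $W_J$ under the subgroup $(\ker\chi)/J$ of $G_0$. Summing its reduction over the cosets of that subgroup gives $\kappa_J$, which proves (2).
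\end{proof}

Since $V$ is torsion-free, $z'$ lies in its $\varepsilon$-eigenspace, which is $E^{(8d)}(K)\otimes\Z_{(2)}$.

\subsection{The nonvanishing criterion}
Let $n(\chi)$ be the maximum of $\nu$ and the level of $\chi$.

\begin{theorem}\label{thm:criterion}
Assume that $\bar z\ne0$. If $\nu\ge1$, assume also that $\bar z'\notin\F_2\bar z$. Then $P_{n(\chi)}(\chi)\ne0$ for every character $\chi$ of $\Gal(K_\infty/K)$ of $2$-power order.
\end{theorem}

\begin{proof}
We show by induction on $n=n(\chi)$ that $P_n(\chi)\ne0$ and $Z_n(\chi)\notin2V$.

Suppose that $n=\nu$, or that $\nu=0$ and $n=1$. Then $t_n\notin2V$ by Lemma \ref{lem:Y}. This settles the case $\chi=1$. In general $t_n$ is a sum of conjugates of $Z_n(\chi^2)$, so Lemma \ref{lem:step} applies.

If $\nu\ge1$ and $n=\nu+1$, both claims follow from Lemma \ref{lem:base}.

Let $n\ge\nu+2$. By Lemma \ref{lem:local}, $\chi^2$ has level $n-1$ and $n(\chi^4)=n-2$. Let $C$ be the kernel of $\chi^2$ on $G_{n-1}$. Relation \eqref{eq:Ynorm} gives
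\[
Z_n(\chi^2)=\sum_{\sigma\in C}\sigma(a_2Y_{n-1}-Y_{n-2}).
\]
The kernel of $G_{n-1}\to G_{n-2}$ has order $2$, and $\chi^2$ is nontrivial on it. Hence $C$ maps isomorphically onto the kernel of $\chi^4$ on $G_{n-2}$, and
\[
Z_n(\chi^2)\equiv Z_{n-2}(\chi^4)\pmod{2V}.
\]
The right side is not in $2V$ by induction, and Lemma \ref{lem:step} completes the proof.
\end{proof}

\section{2-Selmer groups of the twists}\label{sec:selmer}

We identify the $2$-torsion of every quadratic twist $B$ of $E$ with $E[2]$. For a place $v$ of $K$, let $\cL_v(B)\subset H^1(K_v,E[2])$ be the Kummer image of $B(K_v)$. We use the following standard facts; for the first three see \cite[Lemmas 2.9--2.11]{MR}.
\begin{enumerate}
\item[(K1)] $\cL_v(E)\cap\cL_v(E^{(e)})\cong\Nm E(K_v(\sqrt e))/2E(K_v)$.
\item[(K2)] If $E$ has good reduction at $v$ and $K_v(\sqrt e)/K_v$ is unramified, then $\cL_v(E)=\cL_v(E^{(e)})$.
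\item[(K3)] If $v\nmid2$, $E$ has good reduction at $v$, and $K_v(\sqrt e)/K_v$ is ramified, then $\cL_v(E^{(e)})$ contains no nonzero unramified class.
\item[(K4)] If $v\nmid2$ and the Tamagawa number of $B$ at $v$ is odd, then $\cL_v(B)=H^1_{\mathrm{ur}}(K_v,E[2])$.
\end{enumerate}

\subsection{A Selmer group over $\Q$}
Let $\ell\in\mathcal P$. Then $H^1(\Q_\ell,E[2])$ has dimension $2$, and $H^1_{\mathrm{ur}}(\Q_\ell,E[2])$ is a line. Restriction to $K_\ell$ is injective, because $E[2]$ is free over $\F_2[\Gal(K_\ell/\Q_\ell)]$. Let $\mathcal T_\ell\subset H^1(\Q_\ell,E[2])$ be the inverse image of $\cL_\ell(E^{(\ell)})$. By (K3),
\begin{equation}\label{eq:transverse}
\mathcal T_\ell\cap H^1_{\mathrm{ur}}(\Q_\ell,E[2])=0,\qquad\text{and so}\qquad\dim\mathcal T_\ell\le1.
\end{equation}

\begin{definition}
For $d\in\mathcal D$, let $\Sigma_d\subset H^1(\Q,E[2])$ consist of the classes which are trivial at $2$, lie in $\mathcal T_\ell$ for $\ell\mid d$, and are unramified at the other odd primes. No condition is imposed at infinity. Let $\Sigma_d^*$ be the dual Selmer group with respect to the Weil pairing.
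\end{definition}

The following argument is the rank lowering method of Mazur--Rubin \cite{MR}.

\begin{proposition}\label{prop:lower}
There is $d\in\mathcal D$ with $\Sigma_d=0$.
\end{proposition}

\begin{proof}
Suppose $\Sigma_d\ne0$. We find $d'\in\mathcal D$ with $\Sigma_{d'}\subsetneq\Sigma_d$, which suffices since these groups are finite.

By the Greenberg--Wiles formula, $\dim\Sigma_d-\dim\Sigma_d^*$ is the sum over all places of the dimension of the local condition minus $\dim E(\Q_v)[2]$. The term at $2$ is $0$ by Lemma \ref{lem:basic}. The term at infinity is $0$ or $-1$. The terms at $\ell\mid d$ are at most $0$ by \eqref{eq:transverse}, and the others vanish. Hence $\Sigma_d^*\ne0$. Choose cocycles $\xi,\xi^*$ representing nonzero classes of $\Sigma_d,\Sigma_d^*$.

Put $F=K(E[2])$, so that $\Gal(F/\Q)\cong S_3\times\Z/2\Z$. Its normal subgroup of order $3$ has no nonzero fixed vector in $E[2]$, so $H^1(\Gal(F/\Q),E[2])=0$. Since $E[2]$ is irreducible, every nonzero class in $H^1(\Q,E[2])$ therefore restricts to a surjection $G_F\to E[2]$.

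Choose $\sigma\in G_\Q$ which is nontrivial on $K$ and has order $2$ on $E[2]$. Consider the two maps
\[
G_F\longrightarrow E[2]/(\sigma-1)E[2]=\F_2,\qquad
\gamma\mapsto\xi(\gamma\sigma),\quad\gamma\mapsto\xi^*(\gamma\sigma).
\]
Each is a surjective homomorphism plus a constant. If $\xi$ and $\xi^*$ are cohomologous, the maps are equal. Otherwise the two homomorphisms are distinct, by the previous paragraph applied to $\xi-\xi^*$. In either case some $\gamma$ makes both values nonzero. Chebotarev's theorem now gives $\ell\in\mathcal P$, not dividing $d$, at which both classes are locally nontrivial.

Thus $\Sigma_d^*$ surjects onto $H^1_{\mathrm{ur}}(\Q_\ell,E[2])$. By global duality, dropping the condition at $\ell$ does not enlarge $\Sigma_d$. For $d'=\pm\ell d\in\mathcal D$ we get $\Sigma_{d'}\subset\Sigma_d$, and $\xi\notin\Sigma_{d'}$ by \eqref{eq:transverse}.
\end{proof}

\subsection{Selmer groups over $K$}
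From now on fix $d$ with $\Sigma_d=0$. Let $e=d$ or $e=8d$, the second choice being allowed only when $\nu\ge1$, and put $B=E^{(e)}$.

\begin{lemma}\label{lem:selK}
The localization map $\Sel_2(B/K)\to\bigoplus_{v\mid2}\cL_v(B)$ is injective. The group $\Sel_2(B/K)$ has dimension $1$, and $\Sel_{2^\infty}(B/K)$ has corank $1$.
\end{lemma}

\begin{proof}
The kernel of localization is an $\F_2[\Gal(K/\Q)]$-module. If it is nonzero, it contains a nonzero invariant class. As $E(K)[2]=0$, this class is the restriction of some $\xi\in H^1(\Q,E[2])$. We check that $\xi\in\Sigma_d$, which is a contradiction.
\begin{enumerate}
\item At $2$, restriction to $K_v$ is injective by Lemma \ref{lem:basic}(2), so $\xi$ is trivial.
\item If $\ell\mid d$, then $e/\ell$ is a square in $K_\ell$. So $\cL_\ell(B)=\cL_\ell(E^{(\ell)})$, and $\xi$ lies in $\mathcal T_\ell$.
\item If $\ell\mid D$ is odd, then $E(\Q_\ell)[2]=0$ since $a_\ell$ is odd, and so $H^1(\Q_\ell,E[2])=0$.
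\item If $\ell\nmid2dD$, then $B$ is an unramified twist of $E$ at $\ell$, and has odd Tamagawa numbers above $\ell$. By (K4), $\xi$ is unramified.
\end{enumerate}

The target of localization has dimension $2$, again by Lemma \ref{lem:basic}(2). The product of the root numbers of $B$ and $B^{(D)}$ is $\left(\frac D{-N}\right)=-1$. By the $2$-parity theorem \cite{Mon}, $\Sel_{2^\infty}(B/K)$ has odd corank. The Cassels--Tate pairing shows that $\dim\Sel_2(B/K)$ exceeds this corank by a nonnegative even integer. So both numbers equal $1$.
\end{proof}

\section{Indivisibility of the two basic points}\label{sec:bsd}

\subsection{The analytic inputs}
We use the following three theorems.

\begin{theorem}[\cite{OA}]\label{thm:bsd}
Let $C/\Q$ be an elliptic curve such that $\Sel_{2^\infty}(C/\Q)$ has corank at most one. Then the analytic and algebraic ranks of $C$ equal this corank, $\Sha(C/\Q)$ is finite, and the quotient of the two sides of the BSD formula is a rational number of $2$-adic valuation zero.
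\end{theorem}

Let $\omega$ be a N\'eron differential of $E$, put $\|\omega\|^2=\int_{E(\C)}|\omega\wedge\bar\omega|$, and let $\hat h$ be the N\'eron--Tate height relative to $K$. For a ring class character $\eta$ of conductor $f$ prime to $N$, put $y_\eta=\sum_{\sigma\in\Gal(H_f/K)}\eta^{-1}(\sigma)\sigma y_f$.

\begin{theorem}[{Gross--Zagier formula, \cite[Theorem 1.1]{CST}}]\label{thm:gz}
The function $L(E/K,\eta,s)$ vanishes at $s=1$, and
\[
L'(E/K,\eta,1)=\frac{\|\omega\|^2}{c_\pi^2\,u_f^2\,f\sqrt{|D|}}\ \hat h(y_\eta).
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.2]{Nek}}]\label{thm:nek}
If $E$ has no complex multiplication and $y_\eta\ne0$, then the $\eta$-eigenspace of $E(H_f)\otimes\C$ has dimension one.
\end{theorem}

\subsection{The index of a genus Heegner point}
Keep the notation $e$, $B$ of \S\ref{sec:selmer}. Let $M=K(\sqrt e)$, let $\eta$ be the character of $M/K$, and let $\mathfrak d$ be its discriminant. By \eqref{eq:genus}, $\eta$ has conductor $f=|d|$ if $e=d$ and $f=2^{\nu+1}|d|$ if $e=8d$. The places dividing $\mathfrak d$ are exactly those dividing $e$. For such a place put
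\[
i_v=[E(K_v):\Nm E(M_v)].
\]

The $2^\infty$-Selmer coranks of $B$ and $B^{(D)}$ over $\Q$ add up to $1$ by Lemma \ref{lem:selK}, so Theorem \ref{thm:bsd} applies to both curves. Thus $B/K$ has analytic and algebraic rank one, and $\Sha(B/K)$ has odd order. The BSD quotient is invariant under isogeny and restriction of scalars \cite{Mil}, so the $2$-part of the BSD formula holds for $B/K$. By Theorem \ref{thm:gz}, $y_\eta\in B(K)$ has infinite order. Write $I_e=[B(K):\Z y_\eta]$.

\begin{lemma}\label{lem:index}
Up to a $2$-adic unit, $I_e^2=u_f^2\prod_{v\mid e}i_v$.
\end{lemma}

\begin{proof}
The differential $\omega_B=\omega/\sqrt e$ on $B$ is defined over $K$. For a finite place $v$ put $C_v=c_v(B)\,|\omega_B/\omega_v|_v$, where $c_v(B)$ is the Tamagawa number and $\omega_v$ is a N\'eron differential at $v$. Writing $\sim$ for equality up to a factor in $\Z_{(2)}^\times$, the BSD formula reads
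\[
L'(B/K,1)\sim\frac{\|\omega\|^2}{|e|\sqrt{|D|}}\cdot\frac{\hat h(y_\eta)}{I_e^2}\cdot\prod_vC_v.
\]
Comparing with Theorem \ref{thm:gz}, we find
\begin{equation}\label{eq:index}
I_e^2\sim u_f^2\,\frac f{|e|}\prod_vC_v.
\end{equation}
If $v\nmid e$, then the twist is unramified and $\omega_B$ is a N\'eron differential. So $C_v=c_v(B)$ is odd.

Let $v\mid e$. Then $B$ has additive reduction, and $C_v$ is the volume of $B(K_v)$ with respect to $\omega_B$. Here the Haar measure on each local field gives its ring of integers volume $1$. The group $B(K_v)$ is the kernel of $\Nm:E(M_v)\to E(K_v)$. The corresponding sequence of Lie algebras is
\[
0\longrightarrow K_v\xrightarrow{\ \sqrt e\ }M_v\xrightarrow{\ \Tr\ }K_v\longrightarrow0.
\]
The lattice in $M_v$ with basis $\frac12,\sqrt e$ has volume $1$ for the product measure. Its discriminant is $e$, so it has volume $|e/\mathfrak d|_v^{1/2}$ for the measure on $M_v$. Consequently
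\[
\vol E(M_v)=|e/\mathfrak d|_v^{1/2}\cdot C_v\cdot\frac{\vol E(K_v)}{i_v}.
\]
The curve $E$ has good reduction at $v$, and $M_v$ and $K_v$ have the same residue field. Hence $\vol E(M_v)=\vol E(K_v)$ and $C_v=|\mathfrak d/e|_v^{1/2}\,i_v$. Finally, $\prod_{v\mid e}|\mathfrak d/e|_v^{1/2}=|e|/f$ because $\mathfrak d$ has norm $f^2$. Substituting in \eqref{eq:index} proves the lemma.
\end{proof}

\begin{proposition}\label{prop:indiv}
If $\Sigma_d=0$, then the hypotheses of Theorem \ref{thm:criterion} hold.
\end{proposition}

\begin{proof}
We pass from conductor $fc$ to conductor $f$ using \eqref{eq:norm}. On the $\eta$-component, a prime $\ell\mid c$ contributes the factor $a_\ell$ or $a_\ell\pm2$, which is odd. So there are odd integers $b,b'$ such that
\begin{equation}\label{eq:divide}
u_f\,2^rz=b\,y_\eta\quad(e=d),\qquad\qquad 2^{r+1}z'=b'\,y_\eta\quad(e=8d).
\end{equation}
In the second case $u_f=1$.

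The index $i_v$ divides $|E(K_v)/2E(K_v)|$. Hence $i_v\mid4$ for each of the $r$ places dividing $d$, and $\prod_{v\mid2}i_v$ divides $4$ if $e=8d$. By Lemma \ref{lem:index},
\[
\ord_2I_d\le\ord_2u_f+r,\qquad\ord_2I_{8d}\le r+1.
\]
By \eqref{eq:divide}, both inequalities are equalities, and $z$ and $z'$ are not divisible by $2$ in their eigenspaces of $V$. Since $V$ is torsion-free, $\bar z\ne0$, and $\bar z'\ne0$ when $\nu\ge1$.

It remains to show that $\bar z'\ne\bar z$ when $\nu\ge1$. Equality for $e=8d$ forces $\prod_{v\mid2}i_v=4$, that is, $\Nm E(M_v)=2E(K_v)$ for every $v\mid2$. By (K1) and (K2),
\begin{equation}\label{eq:disjoint}
\cL_v(E^{(d)})\cap\cL_v(E^{(8d)})=0\qquad(v\mid2).
\end{equation}
Suppose $\bar z'=\bar z$. The Kummer classes of $z$ and $z'$ in $H^1(K,E[2])$ then agree over $K_\infty$, and hence over $K$, as $E(K_\infty)[2]=0$. By \eqref{eq:disjoint} this common class is trivial above $2$. It is therefore zero by Lemma \ref{lem:selK}, contradicting $\bar z\ne0$.
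\end{proof}

\subsection{Proof of Theorem \ref{thm:tower}}
Choose $d$ with $\Sigma_d=0$ by Proposition \ref{prop:lower}. By Proposition \ref{prop:indiv} and Theorem \ref{thm:criterion}, $P_{n(\chi)}(\chi)\ne0$ for every $\chi$ of $2$-power order. The relations \eqref{eq:norm} show that this point is a scalar multiple of $y_{\chi\psi}$, so $y_{\chi\psi}\ne0$. Since $E$ has a multiplicative prime, it has no complex multiplication. Now apply Theorems \ref{thm:gz} and \ref{thm:nek} to $\eta=\chi\psi$, noting that $L(E/K,\chi\psi,s)=L(A/K,\chi,s)$. \qed

\section{Rohrlich's question for dihedral 2-groups}\label{sec:rohrlich}

\subsection{Existence of adapted curves}

\begin{proposition}\label{prop:exist}
For every pair $(K,c)$, the curves adapted to $(K,c)$ have infinitely many different $j$-invariants.
\end{proposition}

\begin{proof}
We use the curves $y^2+\alpha xy+\beta y=x^3$, of discriminant $\beta^3(\alpha^3-27\beta)$. Let $Q$ be the product of the distinct odd primes dividing $3cD$.

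Let $\ell\mid Q$. The map $w\mapsto w^2+2w^3$ on $\F_\ell$ vanishes at both $0$ and $-1/2$, so it omits some value $b_\ell$. We have $b_\ell\ne0$ and $27b_\ell\ne1$, since $1/27$ is the value at $-1/3$ when $\ell\ne3$. The curve $y^2+xy+b_\ell y=x^3$ over $\F_\ell$ is therefore smooth. A root in $\F_\ell$ of its $2$-division polynomial $4x^3+(x+b_\ell)^2$ would have the form $x=-w^2$ with $b_\ell=w^2+2w^3$. So this curve has an odd number of points, and its trace of Frobenius is odd.

Choose an odd integer $m>0$ with $8mb_\ell\equiv1\pmod\ell$ for all $\ell\mid Q$. Then $m$ and $8m-27$ are prime to $8Q$. The character $\left(\frac D\cdot\right)$ is odd, and its conductor divides $8Q$. Choose $\delta=\pm1$ so that it takes the value $1$ at $\delta(8m-27)$. We look for primes satisfying
\begin{equation}\label{eq:primes}
p_1\equiv1,\quad p_2\equiv m^2\pmod{8Q},\qquad p_3=\delta(8m^3p_1-27p_2).
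\end{equation}
These are three affine-linear forms in two integer variables. Their linear parts are pairwise independent and are simultaneously positive on an open cone. At primes dividing $2Q$ all three forms take unit values. Modulo any other prime $q$, the pair $(p_1,p_2)$ ranges over $\F_q^2$ and has to avoid at most three lines, which is possible. By the Hardy--Littlewood--Vinogradov method (or the complexity one case of \cite{GT}), there are $\gg X^2/\log^3X$ prime solutions of size at most $X$. In particular, there are solutions in distinct and arbitrarily large primes, none of which divides $2mQ$.

For such a solution let
\[
E:\ y^2+2mp_1\,xy+p_1^2p_2\,y=x^3,\qquad\Delta=\delta\,p_1^8\,p_2^3\,p_3.
\]
The three bad primes split in $K$, by \eqref{eq:primes} and the choice of $\delta$. The reduction types at $p_1,p_2,p_3$ are $\mathrm{IV}^*,\mathrm I_3,\mathrm I_1$, with geometric component groups of orders $3,3,1$. Modulo $2$ the curve is $y^2+y=x^3$, so $a_2=0$. Modulo $\ell\mid Q$ we have $\beta/\alpha^3=p_2/(8m^3p_1)=b_\ell$, so $a_\ell$ is odd. Thus $E$ is adapted. Its $j$-invariant has $p_3$ in the denominator, and $p_3$ can be arbitrarily large.
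\end{proof}

\subsection{Proof of Theorem \ref{thm:rohrlich}}\label{sec:end}
The character $\det\tau$ cuts out a quadratic field $K$, which is imaginary because $\tau$ is odd. The representation $\tau$ is induced from a character $\chi$ of $G_K$ of $2$-power order. As the field cut out by $\chi$ is dihedral over $\Q$, $\chi$ is a ring class character \cite[Theorem 9.18]{Cox}.

For an odd prime $\ell$, the group $(\cO_\ell\otimes\Z_\ell)^\times/\Z_\ell^\times$ is pro-$\ell$. So is $(\cO_K\otimes\Z_\ell)^\times/\Z_\ell^\times$ if $\ell\mid D$. Hence the odd part of the conductor of $\chi$ is square-free and prime to $D$, and $\chi$ factors through $\Gal(K_\infty/K)$ for a suitable $c$. Apply Theorem \ref{thm:tower} to the curves of Proposition \ref{prop:exist}. Twisting preserves the $j$-invariant, and the theorem follows from Frobenius reciprocity and the identity $L(A,\tau,s)=L(A/K,\chi,s)$. \qed

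\subsection{Proof of Corollary \ref{cor:new}}
For (1), choose $c$ with $L\subset K_\infty$, and sum the conclusion of Theorem \ref{thm:tower} over the characters of $\Gal(L/K)$.

For (2), let $L$ be the Galois closure of $F$ and let $\tau$ be a faithful irreducible representation of $\Gal(L/\Q)$. It is odd, so we may take $A$ as in Theorem \ref{thm:rohrlich}. Let $W\ne0$ be the part of $A(L)\otimes\Q$ whose complex constituents are conjugates of $\tau$. The group $H=\Gal(L/F)$ is trivial or is generated by a reflection. No nontrivial rotation fixes a nonzero vector of $W$, and every reflection fixes a subspace of half the dimension. Hence $W^{H'}\subsetneq W^H$ for every subgroup $H'\supsetneq H$. Choose a vector of $W^H$ outside these finitely many proper subspaces. A multiple of it is represented by a point of $A(F)$, and that point is new and of infinite order. \qed

\section{Examples}\label{sec:examples}

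The proof of Theorem \ref{thm:tower} shows that any $d$ with $\Sigma_d=0$ can be used. The group $\Sigma_1$ does not depend on $K$ or $c$, so one descent may serve for many fields.

\begin{example}
Let $E$ be the curve $y^2+y=x^3-x$ of conductor and discriminant $37$. It has $a_2=-2$, $a_3=-3$, $a_7=-1$ and $a_{11}=-5$. By the data in \cite[\S6]{KL}, its $2$-Selmer group over $\Q(\sqrt{-7})$ is generated by $P=(0,0)$. The point $5P=(1/4,-5/8)$ has formal parameter of $2$-adic valuation $1$, so $P\notin2E(\Q_2)$. Restriction embeds $\Sigma_1$ in the subgroup of that Selmer group which is trivial above $2$. Hence $\Sigma_1=0$.

So no twist is needed whenever $E$ is adapted to $(K,c)$. For instance, let $K$ be one of $\Q(i)$, $\Q(\sqrt{-3})$, $\Q(\sqrt{-7})$, $\Q(\sqrt{-11})$. Then $E$ has rank exactly $2^n$ over the $n$-th layer of the anticyclotomic $\Z_2$-extension of $K$, for every $n\ge0$.
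\end{example}

\begin{example}
Take the same curve, with $K=\Q(\sqrt{-7})$ and $c=337$. This prime splits in $K$, and $a_{337}$ is odd \cite[\S6]{KL}. The group $\Gal(H_{337}/K)$ is cyclic of order $336=16\cdot21$. Its characters of order $16$ induce odd representations with dihedral image of order $32$, which lie outside the range of \cite{Roh}. Each of them occurs exactly once in $E(\overline\Q)\otimes\C$.
\end{example}

\end{document}
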